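\documentclass[12pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{physics}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\id}{\mathbbm{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathsf{h}}

\title{Quantum hypergraph states: Bell violations beyond the GHZ limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Complete $3$-uniform hypergraph states of $N$ qubits violate a Bell inequality by a factor of order $2^{N/2}$, and GHZ states reach order $(\pi/2)^N$. Here, we prove that the largest Bell violation of almost every $3$-uniform hypergraph state is $(5/2)^{N/2+o(N)}$, exponentially more than GHZ states can reach with any inequality, and that no $N$-qubit state exceeds $(8/3)^{N/2}$. We also determine the exponential rate under local white noise and particle loss. The same states stay nonlocal at every fixed visibility above $1/2$, which is optimal. Without noise, they stay nonlocal until $56.9\%$ of the qubits are lost, and beyond that threshold they are local for all measurements.
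\end{abstract}

\section{Introduction}

Bell's theorem turned the objection of Einstein, Podolsky, and Rosen into an inequality, and so made it possible to ask by how much quantum mechanics departs from local realism \cite{EPR,Bell}. Mermin found that the departure can grow exponentially with the number $N$ of particles: for the Greenberger-Horne-Zeilinger (GHZ) state, the quantum value of his inequality exceeds the local bound by a factor of order $2^{N/2}$ \cite{Mermin}. Soon afterwards, \.Zukowski raised the factor to $\frac12(\pi/2)^N$ by using all measurement directions in a plane \cite{Zukowski}. Versions with finitely many settings followed \cite{Nagata}, and they have recently been tested on up to 80 qubits \cite{Cai}. As far as we know, $\pi/2\approx1.571$ has remained the largest base of exponential growth obtained for qubits, while the best upper bound for arbitrary states and measurements is $3^{N-1}$ \cite{Loubenets17}.

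Hypergraph states \cite{Qu,Rossi} entered this subject with the work of Gachechiladze, Budroni, and G\"uhne \cite{GBG}. They showed that the complete $3$-uniform state gives a Mermin-like operator a value of about $2^{N-2}$, against a local bound $2^{\lfloor N/2\rfloor}$. This is the principal nonlocality result in Salem's review \cite{Salem}, which lists further Bell inequalities for hypergraph states among its open directions; see also \cite{Poderini}. N\"oller, G\"uhne, and Gachechiladze traced the violation to a resemblance between symmetric hypergraph states and GHZ states, and observed that in the $3$-uniform case it disappears when one qubit is lost \cite{Noller}.

More robust states are known to exist. The nonlocality of $W$ states survives the loss of about $2N/5$ qubits \cite{BrunnerVertesi,Divianszky}, and a numerical extrapolation for Dicke states gives $0.482N$ \cite{Wiesniak}. For local white noise, Pl\'avala, G\"uhne, and Quintino proved that at every visibility $\eta>1/2$ some multiqubit state is still nonlocal \cite{PGQ}. Their proof is indirect, and they asked which states have this property and how many qubits are needed.

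In this work, we replace the complete hypergraph by a typical one and find its largest violation $\Upsilon$ over all Bell inequalities and all local measurements. Suppose that $n$ of the $N$ qubits are kept, each with visibility $\eta$. Our main result, Theorem \ref{thm:main}, states that all but an exponentially small fraction of the $3$-uniform hypergraphs satisfy
\begin{equation}
\Upsilon=\max\left\{1,\ \frac{(1+4\eta^2)^{n/2}}{2^{N/2}}\right\}\,2^{\pm O(\sqrt{N\log N})},
\label{eq:intro}
\end{equation}
simultaneously for every $\eta$ and every choice of the remaining qubits. For the pure state, the base is $\sqrt{5/2}\approx1.581$. We also show that neither GHZ states nor complete $3$-uniform states can exceed the base $\pi/2$, and we lower the base of the general upper bound from $3$ to $\sqrt{8/3}\approx1.633$. Equation (\ref{eq:intro}) answers the question of \cite{PGQ} mentioned above, and its proof gives a sharp threshold for particle loss.

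The paper is arranged in the following way. In Section \ref{sec:bell}, we bound the violation of any multiqubit state from both sides by norms of one function. Section \ref{sec:def} defines the hypergraph states under study and treats the symmetric examples. Section \ref{sec:corr} contains the estimates for random hypergraphs, and Section \ref{sec:main} combines them into the main theorem and its consequences. We close with the limitations of the result and some open problems.

\tableofcontents

\section{Bell nonlocality}
\label{sec:bell}

\subsection{Local models and the largest violation}

Consider $n$ parties, where party $i$ chooses a setting $m_i$ and obtains an outcome $s_i$, both from finite sets. The probabilities $p(s|m)$ are \emph{local} if they are a mixture of products $\prod_i p_i(s_i|m_i)$. A state $\rho$ is local if every choice of local generalized measurements (POVMs) on it gives local probabilities.

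\begin{definition}
A Bell functional is a real linear expression $\B(p)=\sum_{s,m}B_{s,m}\,p(s|m)$. Its local bound $\B_{\rm loc}$ is the maximum of $|\B(p)|$ over local $p$. The largest violation of a state $\rho$ is
\begin{equation}
\Upsilon(\rho)=\sup\frac{|\B(p)|}{\B_{\rm loc}},
\end{equation}
where the supremum runs over all numbers of settings and outcomes, all $\B$ with $\B_{\rm loc}>0$, and all $p$ obtained from local POVMs on $\rho$.
\end{definition}

This is the standard measure \cite{Loubenets12,Palazuelos}. One always has $\Upsilon(\rho)\geq1$, and $\Upsilon(\rho)>1$ means that a Bell inequality is violated. White noise of visibility $\eta$ on a qubit is described by the self-adjoint map
\begin{equation}
\mathcal{D}_\eta(A)=\eta A+(1-\eta)\,\mathrm{Tr}[A]\,\frac{\id}{2},
\end{equation}
which fixes $\id$ and multiplies the Pauli matrices $\sigma=(X,Y,Z)$ by $\eta$.

\subsection{A quasiprobability for qubits}

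Throughout, $dr$ denotes the uniform probability measure on the unit sphere $\mathbb{S}^2$, or on a product of such spheres.

\begin{definition}
The quasiprobability of an $n$-qubit state $\rho$ is the function
\begin{equation}
q_\rho(r_1,\dots,r_n)=\mathrm{Tr}\Big[\rho\bigotimes_{i=1}^n(\id+2\,r_i\cdot\sigma)\Big],\qquad r_i\in\mathbb{S}^2.
\label{eq:q}
\end{equation}
Its norms $\|q_\rho\|_1\leq\|q_\rho\|_2\leq\|q_\rho\|_\infty$ are taken with respect to $dr$.
\end{definition}

The components of a uniform unit vector have mean zero, are uncorrelated, and have mean square $1/3$. Expanding (\ref{eq:q}) therefore gives
\begin{equation}
\int q_\rho\,dr=1,\qquad \|q_\rho\|_2^2=\sum_P\Big(\frac43\Big)^{|P|}\,\mathrm{Tr}[\rho P]^2,
\label{eq:parseval}
\end{equation}
where $P$ runs over the $4^n$ Pauli strings and $|P|$ counts the factors different from $\id$.

We need one published result, which extends Werner's model \cite{Werner} from projective measurements to POVMs. Renner \cite{Renner} and, independently, Zhang and Chitambar \cite{ZhangChitambar} proved that for every qubit POVM $\{M_s\}$ there are conditional probabilities $p(s|r)$ such that
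\begin{equation}
\mathcal{D}_{1/2}(M_s)=\int p(s|r)\,(\id+r\cdot\sigma)\,dr .
\label{eq:renner}
\end{equation}

Part (a) of the next proposition turns (\ref{eq:renner}) into a local model with signed weights, a device used by Loubenets to bound violations \cite{Loubenets12}. Part (b) takes the correlations of the state itself as coefficients of the inequality, as in the geometric method of \cite{Zukowski,Kaszlikowski}. We include the correlations of all subsets of parties, with weights chosen so that the two parts match.

\begin{proposition}
\label{prop:sandwich}
Let $\rho$ be a state of $n$ qubits.
\begin{enumerate}
\item[(a)] One has $\Upsilon(\rho)\leq\|q_\rho\|_1$. If $q_\rho\geq0$, then $\rho$ is local.
\item[(b)] For every integer $L\geq2$, there are a Bell functional and $6L^2$ projective measurements per party whose probabilities $p$ on $\rho$ satisfy
\begin{equation}
\B_{\rm loc}\leq\|q_\rho\|_\infty,\qquad \B(p)\geq(1-L^{-2})^n\,\|q_\rho\|_2^2 .
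\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Applying the inverse of the linear map $\mathcal{D}_{1/2}$ to (\ref{eq:renner}) gives $M_s=\int p(s|r)(\id+2r\cdot\sigma)\,dr$. Hence all probabilities obtained from $\rho$ have the form
\begin{equation}
p(s|m)=\int q_\rho(r)\prod_i p_i(s_i|m_i,r_i)\,dr .
\end{equation}
For each $r$ the product is local, so $|\B(p)|\leq\|q_\rho\|_1\B_{\rm loc}$. If $q_\rho\geq0$, the formula is a local model.

(b) Divide each face of the cube $[-1,1]^3$ into $L^2$ equal squares and project them radially onto $\mathbb{S}^2$. This gives $6L^2$ cells $c$, of measure $|c|$. Let $r_c$ be the image of the centre of the square. Radial projection from outside the unit ball does not increase distances, so $|r-r_c|\leq\sqrt2/L$ for $r\in c$, that is,
\begin{equation}
r\cdot r_c\geq1-L^{-2}\qquad\text{for all } r\in c.
\label{eq:cell}
\end{equation}
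Put $v_c=\int_c r\,dr$, $u_c=v_c/|v_c|$, and $\gamma=\sum_c|v_c|$. By (\ref{eq:cell}), $1-L^{-2}\leq\gamma\leq1$. The matrix $\sum_c v_cu_c^{T}$ has trace $\gamma$ and commutes with all signed permutations of the axes, so it equals $\gamma/3$ times the identity.

The settings are the cells, and setting $c$ measures $u_c\cdot\sigma$, with outcome $s=\pm1$. The functional is
\begin{equation}
\B(p)=\sum_{s,c}\mathrm{Tr}\Big[\rho\bigotimes_{i=1}^nG_{s_i|c_i}\Big]\,p(s|c),
\qquad G_{s|c}=|c|\,\id+4s\,v_c\cdot\sigma .
\label{eq:functional}
\end{equation}
The local bound is attained on a deterministic strategy $s_i(c)$. For such a strategy,
\[
\sum_cG_{s_i(c)|c}=\id+2w_i\cdot\sigma,\qquad w_i=2\sum_cs_i(c)\,v_c .
\]
Every unit vector $e$ satisfies $e\cdot w_i\leq2\int|e\cdot r|\,dr=1$, so $|w_i|\leq1$. The value of $\B$ is thus the expression (\ref{eq:q}) evaluated at points of the unit ball. This expression is affine in each point, and therefore $\B_{\rm loc}\leq\|q_\rho\|_\infty$.

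For the quantum value, we use the identity
\[
\sum_{s,c}G_{s|c}\otimes\frac{\id+s\,u_c\cdot\sigma}{2}
=\id\otimes\id+\frac{4\gamma}{3}\,(X\otimes X+Y\otimes Y+Z\otimes Z)
\]
at each site. It gives $\B(p)=\sum_P(4\gamma/3)^{|P|}\,\mathrm{Tr}[\rho P]^2\geq\gamma^n\|q_\rho\|_2^2$. In particular $\B(p)>0$, so $\B_{\rm loc}>0$ by the inequality proved in (a).
\end{proof}

Letting $L\to\infty$, we obtain
\begin{equation}
\frac{\|q_\rho\|_2^2}{\|q_\rho\|_\infty}\leq\Upsilon(\rho)\leq\|q_\rho\|_2 .
\label{eq:sandwich}
\end{equation}
The largest violation is thus essentially determined whenever the maximum of $|q_\rho|$ is close to its root mean square.

\subsection{A bound for all multiqubit states}

\begin{theorem}
\label{thm:upper}
Every $N$-qubit state satisfies $\Upsilon(\rho)\leq(8/3)^{N/2}$. More generally, $\Upsilon(\mathcal{D}_\eta^{\otimes N}(\rho))\leq u(\eta)^N$, where
\begin{equation}
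u(\eta)=\begin{cases}
1, & 0\leq\eta\leq1/2,\\[2pt]
1+\dfrac{\sqrt2-1}{\sqrt3-1}\,(2\eta-1), & 1/2\leq\eta\leq\sqrt3/2,\\[8pt]
\sqrt{8/3}\;\eta, & \sqrt3/2\leq\eta\leq1 .
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
The noisy state has quasiprobability $q(r)=\mathrm{Tr}[\rho\bigotimes_i(\id+2\eta\,r_i\cdot\sigma)]$, and it suffices to bound $\|q\|_1$. For $\eta\leq1/2$ all factors are positive, so $q\geq0$ and the state is local. For $\eta\geq\sqrt3/2$, the number $\lambda=4\eta^2/3$ is at least one, and (\ref{eq:parseval}) gives
\[
\|q\|_1^2\leq\sum_P\lambda^{|P|}\,\mathrm{Tr}[\rho P]^2\leq\lambda^N2^N\,\mathrm{Tr}[\rho^2]\leq(8\eta^2/3)^N .
\]
In the remaining range, put $\theta=(2\eta-1)/(\sqrt3-1)$ and expand the product using
\[
\id+2\eta\,r\cdot\sigma=(1-\theta)(\id+r\cdot\sigma)+\theta(\id+\sqrt3\,r\cdot\sigma).
\]
Consider a term with $k$ factors of the second kind. The other factors are positive and average to $\id$. Tracing them against $\rho$ leaves a positive operator on $k$ qubits whose trace averages to one. By the case $\eta=\sqrt3/2$, the $L^1$ norm of the term is at most $(1-\theta)^{N-k}\theta^k2^{k/2}$. Summing the terms gives $(1-\theta+\sqrt2\,\theta)^N$.
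\end{proof}

\section{Definitions}
\label{sec:def}

\subsection{Uniform hypergraph states}

We take $V=\{1,\dots,N\}$ with $N\geq3$, and identify subsets of $V$ with vectors in $\F_2^N$.

\begin{definition}
A $3$-uniform hypergraph $H=(V,E)$ is given by a family $E$ of three-element subsets of $V$. Its state is
\begin{equation}
\ket{H}=\prod_{e\in E}C_e\ket{+}^{\otimes N}=2^{-N/2}\sum_{x\in\F_2^N}(-1)^{f(x)}\ket{x},
\qquad f(x)=\sum_{\{i,j,k\}\in E}x_ix_jx_k,
\end{equation}
where $C_e=\id-2\ketbra{111}{111}$ acts on the qubits of $e$. The hypergraph is called random when each triple belongs to $E$ independently with probability $1/2$.
\end{definition}

All $3$-uniform hypergraphs are then equally likely, and each state is prepared by at most $\binom N3$ commuting gates.

As a first application of Proposition \ref{prop:sandwich}, consider the state $\ket{H_N^3}$ of the complete hypergraph, which contains all triples, and the state $\ket{GHZ_N}=(\ket{0}^{\otimes N}+\ket{1}^{\otimes N})/\sqrt2$.

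\begin{proposition}
\label{prop:ghz}
One has $\Upsilon(GHZ_N)\leq2(\pi/2)^N$ and $\Upsilon(H_N^3)\leq4(\pi/2)^N$.
\end{proposition}

\begin{proof}
For two qubit states, let $J(\phi,\phi')=\int|\langle\phi|\id+2r\cdot\sigma|\phi'\rangle|\,dr$. Recall that $r_z$ is uniform on $[-1,1]$. For equal states, $J=\int|1+2r_z|\,dr=5/4$. For orthogonal states, $J=2\int\sqrt{1-r_z^2}\,dr=\pi/2$. For perpendicular Bloch vectors, we may take the states $\cos\frac\pi8\ket{0}\pm\sin\frac\pi8\ket{1}$. The matrix element is then $1/\sqrt2+2r_z+i\sqrt2\,r_y$, and its squared modulus has mean $5/2\pm\sqrt2$ on the hemisphere $\pm r_z>0$. The Cauchy-Schwarz inequality on each hemisphere gives
\[
J\leq\frac12\Big(\sqrt{5/2+\sqrt2}+\sqrt{5/2-\sqrt2}\Big)<1.52<\frac{\pi}{2}.
\]
Consequently, a state $\sum_kc_k\ket{\phi_k}^{\otimes N}$ in which all pairs $\phi_k,\phi_l$ are of these three types has
\[
\|q\|_1\leq\sum_{k,l}|c_kc_l|\,J(\phi_k,\phi_l)^N\leq\Big(\sum_k|c_k|\Big)^2\Big(\frac\pi2\Big)^N .
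\]
This proves the first claim. The amplitude of $\ket{H_N^3}$ on a string of weight $w$ has sign $(-1)^{\binom w3}$, which repeats the pattern $1,1,1,-1$. This sign equals $\sum_{k=0}^3c_ki^{kw}$ with all $|c_k|=1/2$. The second claim follows with $\ket{\phi_k}=(\ket{0}+i^k\ket{1})/\sqrt2$.
\end{proof}

\.Zukowski's inequality is therefore optimal for GHZ states up to a factor of four, and a larger base requires different states.

\subsection{Hypergraph states under noise and loss}

\begin{definition}
For a nonempty set $S\subseteq V$ of $n$ vertices and $\eta\in[0,1]$, let
\begin{equation}
\rho_{S,\eta}=\mathcal{D}_\eta^{\otimes n}\big(\mathrm{Tr}_{V\setminus S}\ketbra{H}{H}\big),
\qquad
\Delta(n,\eta)=\frac{(1+4\eta^2)^{n/2}}{2^{N/2}} .
\end{equation}
The quasiprobability of $\rho_{S,\eta}$ is denoted by $q_{S,\eta}$.
\end{definition}

The noise can be moved from the state to the operators, so that
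\begin{equation}
q_{S,\eta}(r)=\langle H|A|H\rangle,\qquad A=\bigotimes_{i\in S}(\id+2\eta\,r_i\cdot\sigma)\otimes\id_{V\setminus S}.
\label{eq:A}
\end{equation}
With the Frobenius norm $\|A\|_F^2=\mathrm{Tr}[A^\dagger A]$, these operators satisfy
\begin{equation}
2^{-N}\,\mathrm{Tr}[A]=1,\qquad 2^{-N}\|A\|_F=\Delta(n,\eta).
\label{eq:Anorm}
\end{equation}
We use the same formulas for $A$ and $\Delta$ when $\eta>1$. Since $4\eta/(1+4\eta^2)\leq1$, differentiating $\ln\Delta$ gives
\begin{equation}
\Delta(n,\eta')\leq e^{n(\eta'-\eta)}\Delta(n,\eta)\qquad\text{for }\eta'\geq\eta\geq0.
\label{eq:lipschitz}
\end{equation}

\section{Correlations of random hypergraph states}
\label{sec:corr}

In view of (\ref{eq:sandwich}), we need an upper bound on $\|q_{S,\eta}\|_\infty$ and a lower bound on $\|q_{S,\eta}\|_2$. Random states were used to obtain large violations for three parties of growing dimension in \cite{PerezGarcia}. Bri\"et and Vidick \cite{BrietVidick} built such an inequality from the Pauli coefficients of a random vector and controlled its local bound by concentration and a net, and we follow this plan. A related mechanism appears for tensor powers of normed spaces in \cite{AubrunMH}. The choice of inequality matters, since random qubit states give only small violations of full-correlation inequalities with two settings \cite{Drumond}.

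The difficulty here is that the $2^N$ amplitudes of $\ket{H}$ depend on only $\binom N3$ random bits, so the usual concentration inequalities for random vectors do not apply. We use moments instead. The reduction of moments to a counting problem over $\F_2$ is known from work on the entanglement and magic of random hypergraph states \cite{ZhouHamma,ChenYanZhou}. We require a bound for arbitrary observables and for moments whose order grows with $N$.

\subsection{An inequality for binary subspaces}

Split the coordinates of $\F_2^{2t}$ into $t$ consecutive pairs, and let $\pi_j$ be the projection onto the $j$th pair. On a tuple of vectors, $\pi_j$ acts on each of them. The following is a discrete Brascamp-Lieb inequality, of a known type \cite{CDKSY}. For completeness we prove it, using the entropy formulation of \cite{Carlen} and a doubling argument as in \cite{GengNair}.

\begin{lemma}
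\label{lem:BL}
Let $U\subseteq\F_2^{2t}$ be a subspace such that
\begin{equation}
2\dim U'\leq\sum_{j=1}^t\dim\pi_j(U')\qquad\text{for every subspace }U'\subseteq U.
\label{eq:dimension}
\end{equation}
Then, for every $\ell\geq0$ and all functions $g_j:(\F_2^2)^\ell\to[0,\infty)$,
\begin{equation}
\sum_{z\in U^\ell}\prod_{j=1}^tg_j(\pi_jz)\leq\prod_{j=1}^t\Big(\sum_vg_j(v)^2\Big)^{1/2}.
\label{eq:BL}
\end{equation}
\end{lemma}

\begin{proof}
Let $\h$ be the Shannon entropy in bits. For a random element $\xi$ of $U$, set
\[
\delta(\xi)=\h(\xi)-\frac12\sum_j\h(\pi_j\xi).
\]
We first show that the maximum $\delta_*$ of $\delta$ is at most zero. By compactness, we can choose a maximizer $\xi$ whose entropy is largest among all maximizers. Let $\xi'$ be an independent copy and $\zeta=\xi+\xi'$. Then
\begin{align*}
2\h(\xi)&=\h(\zeta)+\h(\xi|\zeta),\\
2\h(\pi_j\xi)&=\h(\pi_j\zeta)+\h(\pi_j\xi|\pi_j\zeta)\geq\h(\pi_j\zeta)+\h(\pi_j\xi|\zeta).
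\end{align*}
Each conditional law of $\xi$ given $\zeta$ has $\delta\leq\delta_*$, so $2\delta_*\leq\delta(\zeta)+\delta_*$. Thus $\zeta$ is also a maximizer, and $\h(\zeta)\leq\h(\xi)=\h(\zeta|\xi')$. It follows that $\zeta$ is independent of $\xi'$. The law of $\xi$ is then invariant under translation by all differences of points in its support, so it is uniform on a coset of a subspace $U'\subseteq U$. Now (\ref{eq:dimension}) gives $\delta_*\leq0$.

For a random element $\xi=(\xi_1,\dots,\xi_\ell)$ of $U^\ell$, the chain rule yields
\[
\h(\xi)=\sum_i\h(\xi_i|\xi_{<i})\leq\frac12\sum_{i,j}\h(\pi_j\xi_i|\xi_{<i})\leq\frac12\sum_j\h(\pi_j\xi).
\]
Finally, let $\Sigma$ be the left side of (\ref{eq:BL}), which we may assume positive, and give $\xi$ the law $\Sigma^{-1}\prod_jg_j(\pi_jz)$. Then
\begin{align*}
\log_2\Sigma&=\h(\xi)+\sum_j\E\log_2g_j(\pi_j\xi)\\
&\leq\frac12\sum_j\Big[\h(\pi_j\xi)+\E\log_2 g_j(\pi_j\xi)^2\Big]\leq\frac12\sum_j\log_2\sum_vg_j(v)^2,
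\end{align*}
where the last step is Jensen's inequality.
\end{proof}

\subsection{Moments of an arbitrary observable}

\begin{lemma}
\label{lem:moments}
Let $H$ be a random $3$-uniform hypergraph. For every Hermitian operator $A$ on $N$ qubits and every even $t\geq2$,
\begin{equation}
\Big(\E\,\big|\langle H|A|H\rangle-2^{-N}\mathrm{Tr}[A]\big|^t\Big)^{1/t}\leq N^4\,2^{12t}\cdot2^{-N}\|A\|_F .
\end{equation}
\end{lemma}

\begin{proof}
The quantity inside the modulus is the real number
\[
\Xi=2^{-N}\sum_{x\neq y}A_{xy}(-1)^{f(x)+f(y)} .
\]
Expanding $\Xi^t$ gives a sum over lists $(x^1,y^1,\dots,x^t,y^t)$ with $x^j\neq y^j$ for all $j$. We describe such a list by its $N$ columns
\[
z_i=(x^1_i,y^1_i,\dots,x^t_i,y^t_i)\in\F_2^{2t},\qquad i\in V.
\]
Let $T(u,v,w)=\sum_{k=1}^{2t}u_kv_kw_k$, a symmetric trilinear form over $\F_2$. The sign attached to a list is the product of $(-1)^{T(z_a,z_b,z_c)}$ over the hyperedges $\{a,b,c\}\in E$. Its expectation is one if
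\begin{equation}
T(z_a,z_b,z_c)=0\qquad\text{for all distinct }a,b,c\in V,
\label{eq:triple}
\end{equation}
and zero otherwise. We call the lists obeying (\ref{eq:triple}) admissible, so that
\begin{equation}
\E\,\Xi^t\leq2^{-Nt}\sum_{\rm admissible}\ \prod_{j=1}^t|A_{x^jy^j}| .
\label{eq:expansion}
\end{equation}

\emph{Grouping the lists.} For an admissible list, let $W$ be the span of all columns. Choose, by any fixed rule, a set $I_1\subseteq V$ indexing a basis of $W$, and a set $I_2\subseteq V\setminus I_1$ indexing a basis of the span $W'$ of the columns outside $I_1$. Put $I=I_1\cup I_2$, and let $U$ be the span of the columns outside $I$. The spaces $W\supseteq W'\supseteq U$ are spanned by columns from three disjoint index sets. By (\ref{eq:triple}), $T$ vanishes on $W\times W'\times U$, and in particular
\begin{equation}
T(w,u,u')=0\qquad\text{for all }w\in W\text{ and }u,u'\in U.
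\label{eq:isotropy}
\end{equation}
The \emph{type} of the list consists of $I$, the columns $(z_i)_{i\in I}$, and $U$. It determines $W$. Since $1\leq|I|\leq4t$, the pairs $(i,z_i)$ with $i\in I$ can be specified in at most $(N2^{2t})^{4t}$ ways. There are at most $2^{4t^2}$ subspaces $U$. The number of types is therefore at most $N^{4t}2^{12t^2}$.

\emph{The dimension condition.} We claim that $U$ satisfies (\ref{eq:dimension}). Extend scalars to the algebraic closure $\overline{\F}$ of $\F_2$, writing a bar for the extended spaces. Dimensions are unchanged, and (\ref{eq:isotropy}) persists by trilinearity. Because $x^j\neq y^j$, none of the linear functionals $w\mapsto w_{2j-1}+w_{2j}$ vanishes identically on $W$. A vector space over an infinite field is not a finite union of proper subspaces. Hence there is a vector $w\in\overline W$ such that
\begin{itemize}
\item $w_{2j-1}+w_{2j}\neq0$ for every $j$, and
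\item $w_k\neq0$ for every coordinate $k$ that does not vanish identically on $W$.
\end{itemize}
Let $U'\subseteq U$ be a subspace, and consider the bilinear form $T(w,\cdot,\cdot)$ on $\bigoplus_j\overline{\pi_j(U')}$. The summands are mutually orthogonal, and the form is nondegenerate on each nonzero summand. Indeed, if $\pi_j(U')=\F_2^2$, its determinant is $w_{2j-1}w_{2j}$. If $\pi_j(U')$ is spanned by $(1,0)$, $(0,1)$, or $(1,1)$, its value on that vector is $w_{2j-1}$, $w_{2j}$, or $w_{2j-1}+w_{2j}$, respectively. In each case this number is nonzero, by the choice of $w$ and because $U'\subseteq W$.

The space $\overline{U'}$ lies in this direct sum, and by (\ref{eq:isotropy}) it is contained in its own orthogonal complement. Its dimension is therefore at most half of the total, which is (\ref{eq:dimension}).

\emph{Summing within a type.} Fix a type and put $\ell=N-|I|$. The remaining columns form an element $z\in U^\ell$. The number $|A_{x^jy^j}|$ is a function $g_j(\pi_jz)$, where $g_j$ lists the moduli of the entries of the $2^\ell\times2^\ell$ submatrix of $A$ selected by the fixed bits. Thus $\sum_vg_j(v)^2\leq\|A\|_F^2$. By Lemma \ref{lem:BL}, the type contributes at most $\|A\|_F^t$ to the sum in (\ref{eq:expansion}). Multiplying by the number of types completes the proof.
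\end{proof}

The lemma fails for random graph states. There, vertex $1$ is isolated with probability $2^{1-N}$, and in that case $\langle X_1\rangle=1$. All even moments of $\langle X_1\rangle$ are then at least $2^{1-N}$, whereas the lemma would bound the fourth moment by $O(N^{16}4^{-N})$.

\subsection{The maximum of the quasiprobability}

\begin{lemma}
\label{lem:sup}
There is a number $K_0=2^{O(\sqrt{N\log N})}$, with $K_0\geq1$, such that with probability at least $1-4^{-N}$,
\begin{equation}
\|q_{S,\eta}-1\|_\infty\leq K_0\,\Delta(|S|,\eta)\qquad\text{for all }S\text{ and all }\eta\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of the points $r_c$ from the proof of Proposition \ref{prop:sandwich}, for $L=\lceil\sqrt N\rceil$. It has at most $24N$ elements. By (\ref{eq:cell}), its convex hull contains the ball of radius $1-1/N$.

Consider the operators (\ref{eq:A}) with arbitrary $S$, with all $r_i\in\mathcal N$, and with parameter $\eta'=k/(N-1)$, where $k\in\{0,\dots,N\}$. There are at most $(N+1)(24N+1)^N\leq(50N)^N$ of them. By Lemma \ref{lem:moments}, equation (\ref{eq:Anorm}), and Markov's inequality, each satisfies
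\begin{equation}
|\langle H|A|H\rangle-1|\leq(200N)^{N/t}N^42^{12t}\,\Delta(|S|,\eta'),
\label{eq:net}
\end{equation}
except with probability $(200N)^{-N}$. So they all satisfy it with probability at least $1-4^{-N}$.

Given $\eta\in[0,1]$, take $k=\lceil\eta N\rceil$. Every vector of length $\eta$ lies in the convex hull of $\eta'\mathcal N$, and $\langle H|A|H\rangle-1$ is affine in each of the vectors $\eta r_i$. Hence the right side of (\ref{eq:net}) bounds $\|q_{S,\eta}-1\|_\infty$. Moreover, $0\leq\eta'-\eta\leq2/(N-1)$, so (\ref{eq:lipschitz}) gives $\Delta(|S|,\eta')\leq e^3\Delta(|S|,\eta)$. We may thus take
\[
K_0=e^3(200N)^{N/t}N^42^{12t},\qquad t=2\big\lceil\sqrt{N\log N}\,\big\rceil. \qedhere
\]
\end{proof}

\subsection{The strength of the Pauli correlations}

The lower bound must hold for all $2^N$ subsystems at once, so we need a very small failure probability for each of them.

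\begin{lemma}
\label{lem:L2}
For all sufficiently large $N$, with probability at least $1-4^{-N}$,
\begin{equation}
\|q_{S,\eta}\|_2^2\geq\frac1{11}\,\Delta(|S|,\eta)^2\qquad\text{whenever }|S|\geq\frac{2N}5\text{ and }\frac12\leq\eta\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Fix first $S$ and $\eta$, and write $n=|S|$ and $\lambda=4\eta^2/3\in[1/3,4/3]$. Up to phases, the Pauli strings on $S$ are the real operators $X^aZ^b$ with $a,b\subseteq S$. By (\ref{eq:parseval}),
\begin{equation}
\|q_{S,\eta}\|_2^2=\sum_{a,b\subseteq S}\lambda^{|a\cup b|}\,\langle H|X^aZ^b|H\rangle^2 .
\label{eq:pauli}
\end{equation}
Let $\partial_af(x)=f(x+a)+f(x)$. Squaring $\langle H|X^aZ^b|H\rangle=2^{-N}\sum_x(-1)^{\partial_af(x)+b\cdot x}$ gives
\[
\langle H|X^aZ^b|H\rangle^2=2^{-N}\sum_{y\in\F_2^N}(-1)^{b\cdot y}R(a,y),
\qquad R(a,y)=2^{-N}\sum_x(-1)^{\partial_y\partial_af(x)} .
\]
The sum over $b$ in (\ref{eq:pauli}) now factorizes. A vertex $i\in a$ contributes $\lambda(1+(-1)^{y_i})$, and a vertex $i\in S\setminus a$ contributes $1+\lambda(-1)^{y_i}$. Since $1+3\lambda=1+4\eta^2$, we find
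\begin{equation}
\|q_{S,\eta}\|_2^2=\Delta(n,\eta)^2\sum_{a\subseteq S}\mu(a)F(a),
\qquad F(a)=\sum_{y:\,y\cap a=\emptyset}\kappa^{|y\cap S|}R(a,y).
\label{eq:F}
\end{equation}
Here $\kappa=(1-\lambda)/(1+\lambda)$, and $\mu$ is the law of a random subset of $S$ that contains each vertex independently with probability $2\lambda/(1+3\lambda)\in[1/3,8/15]$. In particular, $|\kappa|\leq1/2$ and $\mu(a)\leq(2/3)^n$. Each $F(a)$ is nonnegative, being a positive multiple of the sum over $b$ in (\ref{eq:pauli}).

Since $f$ is cubic, $\partial_y\partial_af(x)$ is affine in $x$. Its linear part is $\tau(a\wedge y\wedge x)$, where $\tau$ is the linear functional on the exterior power $\Lambda^3\F_2^N$ whose value on the basis element indexed by $\{i,j,k\}$ is one exactly when $\{i,j,k\}\in E$. To see this, note that the third difference of a monomial $x_ix_jx_k$ is a $3\times3$ permanent, which equals the determinant over $\F_2$. For a random hypergraph, $\tau$ is a uniformly random functional.

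Call the pair $(a,y)$ \emph{singular} if $\tau(a\wedge y\wedge x)=0$ for all $x$. For all other pairs, $R(a,y)=0$. As $R(a,0)=1$ and $|R|\leq1$, we have
\[
F(a)\geq1-\epsilon(a),\qquad
\epsilon(a)=\sum_{\substack{y\neq0,\ y\cap a=\emptyset\\(a,y)\ \text{singular}}}2^{-|y\cap S|}.
\]
Call $a$ \emph{bad} if $\epsilon(a)>1/2$. If the bad sets have $\mu$-measure at most $1/2$, then (\ref{eq:F}) gives
\begin{equation}
\|q_{S,\eta}\|_2^2\geq\tfrac14\,\Delta(n,\eta)^2 .
\label{eq:quarter}
\end{equation}

To bound the probability of the opposite event, we count sequences of $d=20$ singular pairs. For a sequence $(a_j,y_j)_{j=1}^d$, let $W_j$ be the span of $a_1,y_1,\dots,a_j,y_j$, with $W_0=\{0\}$. Call the sequence \emph{free} if, for every $j$,
\[
a_j\subseteq S,\qquad a_j\notin W_{j-1},\qquad y_j\neq0,\qquad y_j\cap a_j=\emptyset .
\]
This notion does not depend on $H$. Define
\[
\Omega=\sum_{\rm free}\ \prod_{j=1}^d\mu(a_j)\,2^{-|y_j\cap S|}\,\mathbf 1\big[(a_j,y_j)\text{ is singular}\big].
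\]
For large $N$, we have $\mu(W_{j-1})\leq2^{2d}(2/3)^n\leq1/4$. Suppose that the bad sets have measure above $1/2$. Whatever the earlier pairs are, the bad sets outside $W_{j-1}$ then have measure at least $1/4$, and the sum over the $j$th pair is at least $1/8$. Hence $\Omega\geq8^{-d}$ on this event.

In a free sequence, each bivector $a_j\wedge y_j$ is nonzero. It lies outside $\Lambda^2W_{j-1}$ because $a_j\notin W_{j-1}$, so the $d$ bivectors are linearly independent. Their products with a basis of a complement of $W_d$ form at least $d(N-2d)$ independent elements of $\Lambda^3\F_2^N$. All $d$ pairs are therefore singular with probability at most $2^{-d(N-2d)}$. Since $\sum_y2^{-|y\cap S|}=2^N(3/4)^n$, it follows that
\[
\E\,\Omega\leq\big(2^{2d}(3/4)^n\big)^d .
\]
By Markov's inequality and $dn\geq8N$, the bound (\ref{eq:quarter}) fails with probability at most
\[
8^d\,2^{2d^2}(3/4)^{8N}\leq2^{860}\,9^{-N}.
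\]

We apply this to all allowed sets $S$ and to the values $\eta=1/2+k/(2N)$ with $k\in\{0,\dots,N\}$. The total failure probability is at most $2^{860}(N+1)(2/9)^N$, which is below $4^{-N}$ for large $N$. Any other $\eta$ can be rounded down to one of these values. Rounding does not increase (\ref{eq:pauli}), and by (\ref{eq:lipschitz}) it decreases $\Delta^2$ by a factor of at most $e$. Since $4e<11$, the lemma follows.
\end{proof}

\section{Bell inequalities for random hypergraph states}
\label{sec:main}

\subsection{The largest violation}

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that the following holds for all sufficiently large $N$, with $K=2^{C\sqrt{N\log N}}$. At least a fraction $1-2^{-N}$ of the $3$-uniform hypergraphs on $N$ vertices have the properties below, simultaneously for every nonempty $S\subseteq V$ and every $\eta\in[0,1]$, where $\Delta=(1+4\eta^2)^{|S|/2}\,2^{-N/2}$.
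\begin{enumerate}
\item[(a)] The largest violation satisfies
\begin{equation}
\max\{1,\Delta/K\}\leq\Upsilon(\rho_{S,\eta})\leq1+K\Delta .
\end{equation}
\item[(b)] If $\Delta>K$, the functional (\ref{eq:functional}), with $6\lceil\sqrt N\rceil^2$ projective measurements per party, is violated by a factor of at least $\Delta/K$.
\item[(c)] If $\Delta\leq1/K$, the state $\rho_{S,\eta}$ is local for all POVMs.
\end{enumerate}
\end{theorem}

\begin{proof}
The conclusions of Lemmas \ref{lem:sup} and \ref{lem:L2} hold together with probability at least $1-2\cdot4^{-N}\geq1-2^{-N}$. Fix such a hypergraph, and choose $C$ so that $K\geq88K_0$. By Lemma \ref{lem:sup}, $|q_{S,\eta}-1|\leq K\Delta$ everywhere. Proposition \ref{prop:sandwich}(a) then gives the upper bound in (a). It also gives (c), because $q_{S,\eta}\geq0$ in that case.

The lower bound in (a) is trivial when $\Delta<1$. If $\Delta\geq1$, then $(1+4\eta^2)^{|S|}\geq2^N$, which forces $\eta\geq1/2$ and $|S|\geq N/\log_25>2N/5$. The two lemmas give
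\[
\|q_{S,\eta}\|_2^2\geq\frac{\Delta^2}{11},\qquad\|q_{S,\eta}\|_\infty\leq2K_0\Delta .
\]
By Proposition \ref{prop:sandwich}(b), the functional with $6L^2$ settings satisfies
\begin{equation}
\frac{\B(p)}{\B_{\rm loc}}\geq(1-L^{-2})^{|S|}\,\frac{\Delta}{22K_0}.
\label{eq:finite}
\end{equation}
For $L=\lceil\sqrt N\rceil$, the first factor is at least $(1-1/N)^N\geq1/4$. This proves (b) and the lower bound in (a).
\end{proof}

In the rest of this section, a hypergraph is called \emph{typical} if it satisfies the conclusions of Lemmas \ref{lem:sup} and \ref{lem:L2}, and hence those of Theorem \ref{thm:main}.

\begin{corollary}
\label{cor:pure}
A typical $3$-uniform hypergraph state has
\begin{equation}
\Upsilon(H)=(5/2)^{N/2}\,2^{\pm O(\sqrt{N\log N})}.
\end{equation}
For every $\beta$ with $1<\beta<\sqrt{5/2}$ and all large $N$, it reaches a violation of at least $\beta^N$ with a number of settings per party that depends only on $\beta$.
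\end{corollary}

\begin{proof}
Take $S=V$ and $\eta=1$. For the second claim, use (\ref{eq:finite}) with a fixed $L$ such that $(1-L^{-2})\sqrt{5/2}>\beta$.
\end{proof}

For example, $L=13$ gives a base larger than $1.571$, and so larger than $\pi/2$. By Proposition \ref{prop:ghz}, this violation is exponentially larger than anything that $\ket{GHZ_N}$ or $\ket{H_N^3}$ can achieve, whatever inequality and measurements are used.

\subsection{Thresholds for noise and particle loss}

\begin{corollary}
\label{cor:threshold}
Fix $\alpha\in(0,1]$ and $\eta\in[0,1]$. Let $H$ be typical and $N$ sufficiently large, and consider all sets $S$ of $\lfloor\alpha N\rfloor$ qubits.
\begin{enumerate}
\item[(a)] If $\alpha\log_2(1+4\eta^2)>1$, every $\rho_{S,\eta}$ violates a Bell inequality by a factor exponential in $N$.
\item[(b)] If $\alpha\log_2(1+4\eta^2)<1$, every $\rho_{S,\eta}$ is local for all POVMs.
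\end{enumerate}
\end{corollary}

\begin{proof}
We have $\log_2\Delta=\frac N2\,[\alpha\log_2(1+4\eta^2)-1]+O(1)$, while $\log_2K=o(N)$. Apply parts (b) and (c) of Theorem \ref{thm:main}.
\end{proof}

Without noise, the critical fraction of lost qubits is
\begin{equation}
1-\frac1{\log_25}\approx0.569,
\end{equation}
and it does not matter which qubits are lost. In particular, however the system is divided into two halves, both halves are nonlocal. Without loss, the critical visibility is $1/2$. No state can do better, since at $\eta\leq1/2$ every state has a nonnegative quasiprobability. We can also bound the number of qubits, as asked in \cite{PGQ}.

\begin{corollary}
\label{cor:PGQ}
There is an absolute constant $C'$ such that, for $0<\varepsilon\leq1/2$ and $N\geq C'\varepsilon^{-2}\log(1/\varepsilon)$, every typical $3$-uniform hypergraph state is nonlocal at visibility $\eta=1/2+\varepsilon$.
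\end{corollary}

\begin{proof}
Here $\Delta(N,\eta)\geq(1+2\varepsilon)^{N/2}\geq2^{\varepsilon N}$. This exceeds $K$ as soon as $N/\log N>C^2\varepsilon^{-2}$, which holds in the stated range if $C'$ is large enough.
\end{proof}

\subsection{Overview}

Table \ref{table} compares these results with the earlier inequalities. The first two rows involve only correlations of all $N$ parties, which the noise multiplies by $\eta^N$, so their critical visibility is the inverse of their base.

\begin{table}[h]
\caption{Behaviour as $N\to\infty$. The first two rows refer to the cited inequalities, and the third is exact over all inequalities.}
\label{table}
\centering
\medskip
\begin{tabular}{llll}
\textbf{State} & \textbf{Base} & \textbf{Critical visibility} & \textbf{Tolerated loss}\\[4pt]
Complete $3$-uniform \cite{GBG,Noller} & $\sqrt2\approx1.414$ & $0.707$ & none\\[2pt]
GHZ \cite{Zukowski} & $\pi/2\approx1.571$ & $0.637$ & none\\[2pt]
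Typical $3$-uniform & $\sqrt{5/2}\approx1.581$ & $1/2$ & $56.9\%$\\[2pt]
Any state (Theorem \ref{thm:upper}) & $\leq\sqrt{8/3}\approx1.633$ & $\geq1/2$ &
\end{tabular}
\end{table}

Typical hypergraph states are close to optimal at every noise level. For $\eta\geq1/2$, their base is $g(\eta)=\sqrt{(1+4\eta^2)/2}$, and no state has a base above $u(\eta)$. At $\eta=\sqrt3/2$ both numbers equal $\sqrt2$, so at that visibility they have exactly the largest base among all multiqubit states. For larger $\eta$, the ratio $u/g$ increases to $\sqrt{16/15}<1.033$. For smaller $\eta$, we can write $u=(1-b)+2\eta b$ with $b=(\sqrt2-1)/(\sqrt3-1)$, and the Cauchy-Schwarz inequality gives $u/g\leq\sqrt{2(1-b)^2+2b^2}<1.009$.

\section{Concluding remarks and open problems}

We have determined the largest Bell violation of almost every $3$-uniform hypergraph state, up to a subexponential factor, for any amount of local white noise and particle loss. Commuting three-qubit phase gates are enough to exceed every violation available to GHZ states, and to reach the best possible tolerance to local white noise.

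These statements are asymptotic. The factor $K$ is large and $\sqrt{5/2}$ is close to $\pi/2$, so our lower bound overtakes the GHZ value only far beyond present system sizes. The functional (\ref{eq:functional}) has exponentially many coefficients, and we make no claim that its value can be estimated from few experimental runs. Our results also concern fully local models, and do not address genuine multipartite nonlocality.

Several problems remain open. The optimal base for noiseless qubits lies between $\sqrt{5/2}$ and $\sqrt{8/3}$, and we have not determined it. Although almost every hypergraph is typical, we do not have an explicit family of them, and we do not know how sparse such a family could be. Finally, Lemma \ref{lem:moments} fails for graph states, and it would be interesting to know whether any graph state exceeds the base $\pi/2$, or whether hyperedges are necessary for this.

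\begin{thebibliography}{99}

\bibitem{EPR} A. Einstein, B. Podolsky, and N. Rosen, Can quantum-mechanical description of physical reality be considered complete?, Phys. Rev. \textbf{47}, 777 (1935).

\bibitem{Bell} J. S. Bell, On the Einstein Podolsky Rosen paradox, Physics \textbf{1}, 195 (1964).

\bibitem{Mermin} N. D. Mermin, Extreme quantum entanglement in a superposition of macroscopically distinct states, Phys. Rev. Lett. \textbf{65}, 1838 (1990).

\bibitem{Zukowski} M. \.Zukowski, Bell theorem involving all settings of measuring apparatus, Phys. Lett. A \textbf{177}, 290 (1993).

\bibitem{Nagata} K. Nagata, W. Laskowski, and T. Paterek, Bell inequality with an arbitrary number of settings and its applications, Phys. Rev. A \textbf{74}, 062109 (2006).

\bibitem{Cai} J. Cai, J. Huang, F. Otto, Y. Li, et al., Generalized Mermin inequalities for benchmarking large-scale GHZ states, arXiv:2607.23574 (2026).

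\bibitem{Loubenets17} E. R. Loubenets, New concise upper bounds on quantum violation of general multipartite Bell inequalities, J. Math. Phys. \textbf{58}, 052202 (2017).

\bibitem{Qu} R. Qu, J. Wang, Z.-S. Li, and Y.-R. Bao, Encoding hypergraphs into quantum states, Phys. Rev. A \textbf{87}, 022311 (2013).

\bibitem{Rossi} M. Rossi, M. Huber, D. Bru{\ss}, and C. Macchiavello, Quantum hypergraph states, New J. Phys. \textbf{15}, 113022 (2013).

\bibitem{GBG} M. Gachechiladze, C. Budroni, and O. G\"uhne, Extreme violation of local realism in quantum hypergraph states, Phys. Rev. Lett. \textbf{116}, 070401 (2016).

\bibitem{Salem} V. Salem, Quantum hypergraph states: a review, arXiv:2512.02955 (2025).

\bibitem{Poderini} D. Poderini, D. Bru{\ss}, and C. Macchiavello, Quantum hypergraph states: a review, arXiv:2603.10917 (2026).

\bibitem{Noller} J. N\"oller, O. G\"uhne, and M. Gachechiladze, Symmetric hypergraph states: entanglement quantification and robust Bell nonlocality, arXiv:2302.01695 (2023).

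\bibitem{BrunnerVertesi} N. Brunner and T. V\'ertesi, Persistency of entanglement and nonlocality in multipartite quantum systems, Phys. Rev. A \textbf{86}, 042113 (2012).

\bibitem{Divianszky} P. Divi\'anszky, R. Trencs\'enyi, E. Bene, and T. V\'ertesi, Bounding the persistency of the nonlocality of W states, arXiv:1605.05846 (2016).

\bibitem{Wiesniak} M. Wie\'sniak, Symmetrized persistency of Bell correlations for Dicke states and GHZ-based mixtures: studying the limits of monogamy, arXiv:2102.08141 (2021).

\bibitem{PGQ} M. Pl\'avala, O. G\"uhne, and M. T. Quintino, All incompatible measurements on qubits lead to multiparticle Bell nonlocality, arXiv:2403.10564 (2024).

\bibitem{Loubenets12} E. R. Loubenets, Local quasi hidden variable modelling and violations of Bell-type inequalities by a multipartite quantum state, J. Math. Phys. \textbf{53}, 022201 (2012).

\bibitem{Palazuelos} C. Palazuelos, On the largest Bell violation attainable by a quantum state, J. Funct. Anal. \textbf{267}, 1959 (2014).

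\bibitem{Werner} R. F. Werner, Quantum states with Einstein-Podolsky-Rosen correlations admitting a hidden-variable model, Phys. Rev. A \textbf{40}, 4277 (1989).

\bibitem{Renner} M. J. Renner, Compatibility of generalized noisy qubit measurements, Phys. Rev. Lett. \textbf{132}, 250202 (2024); arXiv:2309.12290.

\bibitem{ZhangChitambar} Y. Zhang and E. Chitambar, Exact steering bound for two-qubit Werner states, Phys. Rev. Lett. \textbf{132}, 250201 (2024).

\bibitem{Kaszlikowski} D. Kaszlikowski and M. \.Zukowski, Bell theorem involving all possible local measurements, Phys. Rev. A \textbf{61}, 022114 (2000).

\bibitem{PerezGarcia} D. P\'erez-Garc\'ia, M. M. Wolf, C. Palazuelos, I. Villanueva, and M. Junge, Unbounded violation of tripartite Bell inequalities, Commun. Math. Phys. \textbf{279}, 455 (2008).

\bibitem{BrietVidick} J. Bri\"et and T. Vidick, Explicit lower and upper bounds on the entangled value of multiplayer XOR games, Commun. Math. Phys. \textbf{321}, 181 (2013).

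\bibitem{AubrunMH} G. Aubrun and A. M\"uller-Hermes, Asymptotic tensor powers of Banach spaces, arXiv:2110.12828 (2021).

\bibitem{Drumond} R. C. Drumond and R. I. Oliveira, Small violations of full correlation Bell inequalities for multipartite pure random states, arXiv:1209.1755 (2012).

\bibitem{ZhouHamma} Y. Zhou and A. Hamma, Entanglement of random hypergraph states, Phys. Rev. A \textbf{106}, 012410 (2022).

\bibitem{ChenYanZhou} J. Chen, Y. Yan, and Y. Zhou, Magic of quantum hypergraph states, Quantum \textbf{8}, 1351 (2024).

\bibitem{CDKSY} M. Christ, J. Demmel, N. Knight, T. Scanlon, and K. Yelick, On H\"older-Brascamp-Lieb inequalities for torsion-free discrete Abelian groups, arXiv:1510.04190 (2015).

\bibitem{Carlen} E. A. Carlen and D. Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp-Lieb type inequalities, Geom. Funct. Anal. \textbf{19}, 373 (2009).

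\bibitem{GengNair} Y. Geng and C. Nair, The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages, IEEE Trans. Inf. Theory \textbf{60}, 2087 (2014).

\end{thebibliography}

\end{document}
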